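# Particle systems for mean reflected BSDEs with a nonlinear constraint and a $z$-dependent driver

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briand and Hibon approximated mean reflected BSDEs by a reflected particle system. They assumed either that the driver does not depend on $z$ or that the loss function $h$ is linear. We treat the remaining case. For sub-Gaussian data the system is well posed when $h''\in L^2+L^\infty$. The exponent is sharp: for every $p<2$, uniqueness can fail with $h''\in L^p$ and bounded data. A modified system is well posed for every bi-Lipschitz $h$ and all square-integrable data. For both systems we prove propagation of chaos at the optimal rate, improving the known rates even for drivers without $z$.

## 1. The problem and the results

Let $B$ be a $d$-dimensional Brownian motion, $\xi$ a terminal value and $f(t,y,\mu,z)$ a progressively measurable driver. We always assume:

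**(A)** There are $0<m\le M$ with $m(x'-x)\le h(x')-h(x)\le M(x'-x)$ for $x\le x'$. The driver is $\lambda$-Lipschitz in each of $y,\mu,z$, using the distance $W_1$ for $\mu$. Moreover $Eh(\xi)\ge0$ and
$$\chi:=\Big(\xi^2+\int_0^T|f(t,0,\delta_0,0)|^2dt\Big)^{1/2}\in L^2 .$$

The mean reflected BSDE of [BEH, HMW] is
$$\bar Y_t=\xi+\int_t^Tf(s,\bar Y_s,\mathcal L(\bar Y_s),\bar Z_s)ds-\int_t^T\bar Z_sdB_s+\bar K_T-\bar K_t,$$
$$Eh(\bar Y_t)\ge0,\qquad\int_0^TEh(\bar Y_t)\,d\bar K_t=0,$$
where $\bar K$ is deterministic, continuous and nondecreasing, with $\bar K_0=0$.

Hu, Moreau and Wang [HMW, Theorem 2.3 and Lemma 2.5] prove that there is a unique solution, and that $(\bar Y,\bar Z)\in\mathcal S^q\times\mathcal H^q$ if $\chi\in L^q$. Their key idea is to write it as an unreflected solution plus a scalar shift that does not affect $\bar Z$:
$$\bar Y=\bar y+\bar S,\qquad \bar S_t=\bar K_T-\bar K_t=\sup_{s\ge t}\bar\psi_s^+ .\tag{1}$$
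Here $(\bar y,\bar Z)$ solves the unreflected BSDE with terminal value $\xi$ and driver $f(t,\bar Y_t,\mathcal L(\bar Y_t),\cdot)$. The number $\bar\psi_s$ is defined by $Eh(\bar y_s+\bar\psi_s)=0$.

### The particle system

Take independent copies $(B^i,\xi^i,f^i)$, $1\le i\le N$. We work in the augmented filtration of $W=(B^1,\dots,B^N)$. For $y\in\mathbb R^N$ put $\mu_y=\frac1N\sum_i\delta_{y^i}$ and $H(y)=\frac1N\sum_ih(y^i)$. Let $\psi(y)$ be the real number $x$ with $H(y+x)=0$, where a scalar is added to every coordinate. Put $\eta=\psi(\xi^1,\dots,\xi^N)^+$. The Briand–Hibon system, with law dependence added, is
$$\begin{gathered}Y^i_t=\xi^i+\eta+\int_t^Tf^i(s,Y^i_s,\mu_{Y_s},Z^{ii}_s)ds-\sum_j\int_t^TZ^{ij}_sdB^j_s+K_T-K_t,\\ H(Y_t)\ge0,\qquad\int_0^TH(Y_t)\,dK_t=0 .\end{gathered}\tag{P}$$
A solution has $Y,K\in\mathcal S^2$ and $Z\in\mathcal H^2$, with $K$ nondecreasing and $K_0=0$. This is an obliquely reflected BSDE in a domain that need not be convex.

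### Previous results

Briand and Hibon [BH] prove well-posedness and convergence in two cases: $f$ independent of $z$, or $h$ linear. Li's 2026 extension to mean-field drivers and time-dependent losses [Li] has the same restriction. Variants with two constraints and with jumps appear in [LN] and [LX]. The general theory of oblique reflection in [CR] concerns convex domains. To my knowledge, neither well-posedness nor convergence of (P) was known for nonlinear $h$ and $z$-dependent $f$.

### New results

We use two further conditions.

**(S)** $h'$ is locally absolutely continuous and $h''\in L^2(\mathbb R)+L^\infty(\mathbb R)$.

**(G)** $Ee^{\varepsilon\chi^2}<\infty$ for some $\varepsilon>0$.

**Theorem 1.** Under (A), (S) and (G), system (P) has exactly one solution, for every $N$ and $T$.

**Theorem 2.** Let $1\le p<2$. There is a bi-Lipschitz $h$, with $h'$ absolutely continuous and $h''\in L^p$ compactly supported, that has the following property. For every $N\ge2$ there are $T$, a bounded $\xi$ and a bounded driver $f(t,z)$ satisfying (A) for which (P) has two different solutions.

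So the well-posedness theorem of [BH] becomes false if $z$-dependence is simply added to its hypotheses. The idea behind (1) suggests a repair. Define $\zeta=(\zeta^1,\dots,\zeta^N)$ by
$$\eta+K_T=E[\eta+K_T]+\sum_j\int_0^T\zeta^j_sdB^j_s .$$
Let **(P′)** be (P) with $Z^{ii}$ replaced by $Z^{ii}-\zeta^i$ inside the driver. As in (1), the $z$-argument then ignores the shift. The two systems coincide when $f$ does not depend on $z$.

**Theorem 3.** Under (A) alone, (P′) has exactly one solution.

Let $(\bar Y^i,\bar Z^i)$ be the copy of $(\bar Y,\bar Z)$ built from $B^i$, and set
$$\mathcal E_1=\frac1N\sum_iE\Big[\sup_t|Y^i_t-\bar Y^i_t|^2+\int_0^T|Z^{ii}_t-\bar Z^i_t|^2dt\Big],$$
$$\mathcal E_2=\frac1N\sum_{i,j}E\int_0^T|Z^{ij}_t-1_{i=j}\bar Z^i_t|^2dt+E\sup_t|K_t-\bar K_t|^2 .$$
When the solution is unique, exchangeability makes these averages equal to the errors of a single particle.

**Theorem 4.** Assume (A). If $f$ depends on $\mu$, assume also that $\chi$ has a finite moment of some order greater than $2$. Every solution of (P) or (P′) satisfies the following bounds, with $C$ independent of $N$.

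(a) $\mathcal E_1\le CN^{-1}$ and $\mathcal E_2\le CN^{-1/2}$.

(b) If also (S) holds, $\chi\in L^4$ and $\int_0^T\big\|h''(\bar Y_t)|\bar Z_t|^2\big\|_2\,dt<\infty$, then $\mathcal E_2\le CN^{-1}$.

The table compares the squared errors for $Y$ and for $(Z,K)$.

| Loss function | [BH, Theorem 4.3], no $z$ in the driver | Theorem 4 |
|---|---|---|
| bi-Lipschitz | $N^{-1/2}$ and $N^{-1/4}$ | $N^{-1}$ and $N^{-1/2}$ |
| smooth | $N^{-1}$ and $N^{-1/2}$ | $N^{-1}$ and $N^{-1}$ |

In the first row, [BH] assume $\chi\in L^q$ and $\sup_tE|\bar Z_t|^q<\infty$ for some $q>4$. In the second, they assume $h\in C^2$ with bounded derivatives and $\sup_tE|\bar Z_t|^4<\infty$. These imply (S) and the integral condition in (b).

The order $N^{-1}$ is optimal. For $d=1$, $f=0$, $h(x)=x$ and $\xi=B_T$, we have $Y^i_t-\bar Y^i_t=E_t[(\frac1N\sum_jB^j_T)^-]$. Hence $\mathcal E_1\ge T/(2N)$ and $\mathcal E_2=(\frac12-\frac1{2\pi})T/N$.

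**Method.** We follow the strategy of (1) and split off a scalar shift. For particles the shift is a Snell envelope, as [BH] observed, and its martingale integrand $\zeta$ enters the driver. Each particle sees only one of the $N$ blocks of $\zeta$, which is enough for convergence. For well-posedness, the classical Hölder-$\frac12$ dependence of $\zeta$ on the obstacle [EK] is too weak. Lemma 6 replaces it by a Lipschitz estimate.

**Scope.** I do not know whether (G) can be dropped from Theorem 1. Time-dependent losses, quadratic drivers and dependence on the law of $Z$ are not treated.

## 2. Splitting off the shift

Constants $C,c>0$ may change from line to line. Outside Section 6 they do not depend on $N$.

Tuples indexed by particles, such as $y,z,Y,Z,F$, carry the norm $|v|_N^2=\frac1N\sum_i|v^i|^2$. The vectors $z^i,Z^i,\zeta\in\mathbb R^{Nd}$ carry the Euclidean norm. With the appropriate norm, write
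$$X_t^*=\sup_{t\le s\le T}|X_s|,\qquad\|X\|_{q,t}=\Big\|\Big(\int_t^T|X_s|^2ds\Big)^{1/2}\Big\|_q,\qquad J_t(F)=\int_t^T|F_s|_Nds .$$

We use two standard results.

*Reflected BSDEs* [EK]. Let $L\in\mathcal S^2$ and $\eta\in L^2$ with $\eta\ge L_T$. There is a unique square-integrable triple $\mathcal R(L,\eta)=(S,\zeta,K)$, with $K$ continuous, nondecreasing and null at $0$, such that
$$dS=\zeta\,dW-dK,\qquad S_T=\eta,\qquad S\ge L,\qquad\int_0^T(S-L)\,dK=0 .$$
The process $S$ is the Snell envelope of $L1_{t<T}+\eta1_{t=T}$. The solutions $(S^n,\zeta^n)$ of the BSDEs with terminal value $\eta$ and driver $n(L-S^n)^+$ converge to $(S,\zeta)$ in $\mathcal S^2\times\mathcal H^2$.

*Garsia's inequality* [DM, Chapter VI]. Let $A$ be continuous, adapted and nondecreasing, with $A_0=0$. If $E_\tau[A_T-A_\tau]\le E_\tau X$ for all stopping times $\tau$, then $\|A_T\|_p\le p\|X\|_p$ for $p\ge1$.

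Given $F\in\mathcal H^2(\mathbb R^N)$, define
$$y^i_t=\xi^i+\int_t^TF^i_sds-\int_t^Tz^i_sdW_s,\qquad(S,\zeta,K)=\mathcal R(\psi(y),\eta),$$
and put $Y^i=y^i+S$ and $Z^i=z^i+\zeta$. Since $\eta=\psi(y_T)^+$, the process $S$ is the Snell envelope of $\psi(y)^+$. For $\vartheta\in\{0,1\}$ set
$$\Phi_\vartheta(F)^i_t=f^i\big(t,Y^i_t,\mu_{Y_t},z^{ii}_t+\vartheta\zeta^i_t\big).$$

Solutions of (P) correspond exactly to fixed points of $\Phi_1$, and solutions of (P′) to fixed points of $\Phi_0$. Indeed, $H(y+S)$ has the sign of $S-\psi(y)$, so a fixed point gives a solution. Conversely, given a solution, let $F$ be its driver process and put $S_t=E_t[\eta+K_T-K_t]$. Then $Y=y+S$, and $S$ solves the reflected equation.

The function $\psi$ is $(M/m)$-Lipschitz for $|\cdot|_N$. The Doob, Burkholder–Davis–Gundy and Garsia inequalities therefore give, for $q\ge2$,
$$\|y_t^*+S_t^*+K_T-K_t\|_q+\|z\|_{q,t}+\|\zeta\|_{q,t}\le C\|1+|y_T|_N+J_t(F)\|_q .\tag{2}$$
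Write $\delta$ for the difference of the objects built from $F$ and $F'$. In the same way,
$$\|(\delta y)_t^*+(\delta S)_t^*\|_q+\|\delta z\|_{q,t}\le C\|J_t(\delta F)\|_q .\tag{3}$$
By (A),
$$|\Phi_\vartheta F-\Phi_\vartheta F'|_N\le\lambda\big(2|\delta y|_N+2|\delta S|+|\delta z|_N+\vartheta N^{-1/2}|\delta\zeta|\big).\tag{4}$$

Let $\mathcal In(t)=\int_t^T(s-t)^{-1/2}n(s)\,ds$. We have $J_t(F)=\int_t^T\int_s^T\frac{|F_r|_N}{r-t}\,dr\,ds$. Cauchy–Schwarz in $r$ and Minkowski's inequality give
$$\|J_t(F)\|_q\le\mathcal I\big(\|F\|_{q,\cdot}\big)(t).\tag{5}$$
Also $\mathcal I^j1(t)=(\pi(T-t))^{j/2}/\Gamma(1+j/2)$, and $\sum_jx^j/\Gamma(1+j/2)\le2e^{x^2}$ for $x\ge0$. Iterating shows that, for bounded measurable $n\ge0$ and constants $a,b\ge0$,
$$n\le a+b\,\mathcal In\quad\Longrightarrow\quad n(t)\le2a\,e^{\pi b^2(T-t)} .\tag{6}$$
The same bound holds for each term of a sequence with $n_0=0$ and $n_{k+1}\le a+b\,\mathcal In_k$.

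**Proof of Theorem 3.** By (3)–(5), $\|\Phi_0F-\Phi_0F'\|_{2,t}\le C\mathcal I(\|\delta F\|_{2,\cdot})(t)$. Since $C^j\mathcal I^j1(0)\to0$, some power of $\Phi_0$ is a contraction of $\mathcal H^2$. ∎

Put $\Xi=1+\frac1N\sum_i(\chi^i)^2$.

**Lemma 5.** There is $C_0$ such that every fixed point of $\Phi_\vartheta$, and every iterate $\Phi_\vartheta^k(0)$, belongs to the closed set
$$\mathcal B=\Big\{F\in\mathcal H^2:\ E_r\int_r^T|F_s|_N^2ds\le C_0E_r\Xi\ \text{ for all }r\in[0,T]\Big\}.$$
For $F\in\mathcal B$ and every stopping time $\tau$,
$$E_\tau\Big[\int_\tau^T\big(|F_s|_N^2+|Z_s|_N^2\big)ds+(K_T-K_\tau)^2\Big]\le C\,E_\tau\Xi .\tag{7}$$
If $\chi\in L^q$ with $q\ge2$, then $\|F\|_{q,0}$ and the left side of (2) are bounded on $\mathcal B$, uniformly in $N$.

*Proof.* Fix $r$ and $A\in\mathcal F_r$. For $t\ge r$, (2) and (5) remain valid with $1_A$ inside all the norms. The linear growth of $f$ gives
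$$\|1_A\Phi_\vartheta F\|_{2,t}\le C\|1_A\Xi^{1/2}\|_2+C\,\mathcal I\big(\|1_AF\|_{2,\cdot}\big)(t),\qquad t\ge r .$$
By (6), fixed points and iterates satisfy $\|1_AF\|_{2,r}\le C\|1_A\Xi^{1/2}\|_2$. As $A$ is arbitrary, this is the first claim.

The localized form of (2) now gives (7) at deterministic times. Both sides of (7) have continuous versions, so it holds at stopping times. Finally, Garsia's inequality gives $\|F\|_{q,0}^2\le C\|\Xi\|_{q/2}\le C$, and (2) applies. ∎

## 3. A Lipschitz estimate for the martingale part of the shift

For a continuous adapted process $G$, define the seminorm
$$V_t(G)=\sup\Big(E\sum_k|\Delta_kG|^2\Big)^{1/2},\qquad\Delta_kG=G_{\tau_{k+1}}-G_{\tau_k}.$$
The supremum is over finite sequences of stopping times $t\le\tau_0\le\dots\le\tau_n\le T$. If $dG=\sigma\,dW+dA$, then
$$V_t(G)\le\|\sigma\|_{2,t}+\Big\|\int_t^T|dA|\Big\|_2 .\tag{8}$$

**Lemma 6.** Let $(S,\zeta,K)=\mathcal R(L,\eta)$ and $(S',\zeta',K')=\mathcal R(L',\eta')$ for any admissible data, and put $G=L-L'$. Then
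$$\|\zeta-\zeta'\|_{2,t}\le V_t(G)+\|\eta-\eta'-G_T\|_2 .$$

*Proof.* It suffices to prove the bound for the penalized solutions with a fixed parameter $n$. Their difference $(D,\theta)$ satisfies
$$dD=a(D-G)\,ds+\theta\,dW,\qquad D_T=\eta-\eta',$$
for a progressive process $a$ with values in $[0,n]$. Put $A_s=\int_t^sa_rdr$ and define random probability measures on $[t,s]$ by
$$\nu_s(dr)=e^{-A_s}\delta_t(dr)+a_re^{A_r-A_s}dr .$$
For $j=1,2$, the moments $\rho_j(s)=\int G_r^j\,\nu_s(dr)$ satisfy $d\rho_j=a(G^j-\rho_j)\,ds$. Let
$$P_s=\int(D_s-G_r)^2\nu_s(dr)=D_s^2-2D_s\rho_1(s)+\rho_2(s).$$
Itô's formula gives
$$dP_s=\Big[|\theta_s|^2+2a_s(D_s-G_s)^2-a_s\int(G_s-G_r)^2\nu_s(dr)\Big]ds+2(D_s-\rho_1(s))\,\theta_s\,dW_s .$$
The last term is a martingale because $D,G\in\mathcal S^2$. Since $P_t\ge0$,
$$\|\theta\|_{2,t}^2\le E\Big[\int(D_T-G_r)^2\nu_T(dr)+\int_t^Ta_s\int(G_s-G_r)^2\nu_s(dr)\,ds\Big].$$
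Let $Q$ be the expression in brackets with $D_T$ replaced by $G_T$. By Minkowski's inequality, $\|\theta\|_{2,t}\le(EQ)^{1/2}+\|D_T-G_T\|_2$. It remains to show that $EQ\le V_t(G)^2$.

We use the link between penalization and stopping at Poisson times, as in [Lia]. Let $x_1<x_2<\cdots$ be a unit-rate Poisson process on an auxiliary space with expectation $E'$. Put $\sigma(x)=\inf\{s\ge t:A_s\ge x\}\wedge T$, $\tau_0=t$ and $\tau_k=\sigma(x_k)$.

Fix the Brownian path. The last Poisson point before $x$, taken to be $0$ if there is none, has law $e^{-x}\delta_0+e^{v-x}1_{(0,x)}(v)\,dv$. For $x=A_s$, the image of this law under $\sigma$ is $\nu_s$. By the Mecke formula,
$$E'\sum_{k:\,x_k<A_T}(G_{\tau_k}-G_{\tau_{k-1}})^2=\int_t^Ta_s\int(G_s-G_r)^2\nu_s(dr)\,ds .$$
The first $k$ with $x_k>A_T$ has $\tau_k=T$ and contributes $\int(G_T-G_r)^2\nu_T(dr)$. Later terms vanish. Thus $Q=E'\sum_k|\Delta_kG|^2$.

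For fixed Poisson points, the $\tau_k$ are stopping times. Fubini's theorem and monotone convergence give $EQ\le V_t(G)^2$. ∎

The next lemma is where the exponent $2$ in (S) is used.

**Lemma 7.** Assume (S), and let $dX=\sigma\,dW+dA$ be a continuous real semimartingale. For stopping times $\tau_0\le\dots\le\tau_n\le T$,
$$E_{\tau_0}\sum_k|\Delta_kh'(X)|^2\le C\,E_{\tau_0}\Big[1+\int_{\tau_0}^T|\sigma_s|^2ds+\Big(\int_{\tau_0}^T|dA|\Big)^2\Big].$$

*Proof.* Write $h''=g_1+g_2$ with $g_1\in L^2$ and $g_2\in L^\infty$. The uncentred Hardy–Littlewood maximal function $g_1^\sharp$ of $g_1$ lies in $L^2$. So there is a convex function $\phi$ with $\phi''=(g_1^\sharp)^2$ and bounded derivative.

Let $I$ be the interval between $x$ and $x'$. On $I$ we have $g_1^\sharp\ge|I|^{-1}\int_I|g_1|$. Hence
$$\phi(x')-\phi(x)-\phi'(x)(x'-x)=\int_I|x'-v|\,\phi''(v)\,dv\ge\frac12\Big(\int_I|g_1|\Big)^2 .$$
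Summing along the partition gives
$$\sum_k|\Delta_kh'(X)|^2\le4\Big(\phi(X_{\tau_n})-\phi(X_{\tau_0})-\sum_k\phi'(X_{\tau_k})\Delta_kX\Big)+2\|g_2\|_\infty^2\sum_k|\Delta_kX|^2 .$$
Take conditional expectations. The claim follows from the boundedness of $\phi'$ and the orthogonality of martingale increments. ∎

We now compare two shifts. The extra process $e$ allows the second one to come from the limit equation.

**Proposition 8.** Assume (S). Build $(y,z,S,\zeta,K,Y,Z)$ from $F$, and $(y',z')$ from $F'$, as in Section 2. Let $(S',\zeta',K')$ be square integrable, with $dS'=\zeta'dW-dK'$ and $K'$ continuous and nondecreasing. Put $Y'=y'+S'$ and $Z'=z'+\zeta'$. Suppose that, for some $e\in\mathcal S^2$,
$$H(Y')\ge e,\qquad\int_0^T(H(Y')-e)\,dK'=0 .$$
Suppose also that both systems satisfy (7) with right side $E_\tau\Theta$, for a random variable $\Theta\ge1$. Then, with $u=|\delta y|_N+|e|$,
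$$\|\zeta-\zeta'\|_{2,t}\le C\Big(\|J_t(\delta F)\|_2+V_t(e)+\|\delta S_T\|_2+\|\Theta^{1/2}u_t^*\|_2\Big).$$

*Proof.* Put
$$b^i=\int_0^1h'\big(rY^i+(1-r)Y'^i\big)\,dr,\qquad\bar b=\frac1N\sum_ib^i .$$
These processes are continuous, with values in $[m,M]$. Define new obstacles
$$L=S-H(Y)/\bar b,\qquad L'=S'-(H(Y')-e)/\bar b .$$
The constraints and the flatness conditions say that $(S,\zeta,K)=\mathcal R(L,S_T)$ and $(S',\zeta',K')=\mathcal R(L',S'_T)$.

Since $H(Y)-H(Y')=\frac1N\sum_ib^i\delta y^i+\bar b\,\delta S$, the shifts cancel in the difference of the obstacles:
$$G=L-L'=-\frac1{\bar b}\Big(\frac1N\sum_ib^i\delta y^i+e\Big).$$
Therefore $|G|\le Cu$, and along any partition of $[t,T]$ by stopping times,
$$|\Delta_kG|\le C\big(|\Delta_k\delta y|_N+|\Delta_ke|+u_{\tau_k}|\Delta_kb|_N\big).$$

Put $c_k=|\Delta_kb|_N^2$. Apply Lemma 7 to $rY^i+(1-r)Y'^i$ and average over $r$ and $i$. This gives $E_{\tau_k}\sum_{j\ge k}c_j\le CE_{\tau_k}\Theta$. With $U_k=\max_{j\le k}u_{\tau_j}^2$ and $U_{-1}=0$,
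$$E\sum_ku_{\tau_k}^2c_k\le E\sum_k(U_k-U_{k-1})\sum_{j\ge k}c_j\le C\,E\big[\Theta\,(u_t^*)^2\big].$$
By (8) and (3), $V_t(\delta y)\le C\|J_t(\delta F)\|_2$. These estimates bound $V_t(G)$, and Lemma 6 finishes the proof. ∎

## 4. Proof of Theorem 1

Let $F,F'\in\mathcal B$. Proposition 8 applies with $e=0$, $\delta S_T=0$ and $\Theta=C\Xi$. By (G) and convexity, $Ee^{\varepsilon\Xi}\le C$. By Lemma 5, $\|(\delta y)_0^*\|_4\le C$. Splitting on $\{\Xi\le R\}$ gives, for every $R\ge1$,
$$\|\Xi^{1/2}(\delta y)_t^*\|_2\le\sqrt R\,\|(\delta y)_t^*\|_2+Ce^{-cR}.$$
Together with (3)–(5), this yields constants $C_1,c_1>0$ such that
$$\|\Phi_1F-\Phi_1F'\|_{2,t}\le C_1\sqrt R\;\mathcal I\big(\|F-F'\|_{2,\cdot}\big)(t)+C_1e^{-c_1R}\qquad(R\ge1).\tag{9}$$

We conclude by a cutoff argument of Yudovich type. Suppose that $n\ge0$ is bounded and measurable, and that
$$n\le C_1\sqrt R\,\mathcal In+C_1e^{-c_1R}\qquad\text{for all }R\ge1 .\tag{10}$$
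By (6), $n(t)\le2C_1\exp\big(R[\pi C_1^2(T-t)-c_1]\big)$. Letting $R\to\infty$ shows that $n=0$ on $[T-t_0,T]$, where $t_0=c_1/(2\pi C_1^2)$. Then (10) holds with $T$ replaced by $T-t_0$. After finitely many steps, $n\equiv0$.

*Uniqueness.* Two fixed points lie in $\mathcal B$. By (9), $n(t)=\|F-F'\|_{2,t}$ satisfies (10), so they coincide.

*Existence.* Let $F^k=\Phi_1^k(0)\in\mathcal B$ and $n(t)=\lim_{j\to\infty}\sup_{k,l\ge j}\|F^k-F^l\|_{2,t}$. This function is bounded. By (9) and dominated convergence it satisfies (10). Hence $F^k$ converges in $\mathcal H^2$ to some $F\in\mathcal B$. Inequality (9) also shows that $\Phi_1$ is continuous on $\mathcal B$, so $\Phi_1F=F$. ∎

## 5. Proof of Theorem 4

Take $q=2$ for part (a) and $q=4$ for part (b). Let $F$ be the driver process of the given solution. By Lemma 5,
$$\|F\|_{q,0}+\|\zeta\|_{q,0}+\|K_T\|_q\le C .\tag{11}$$
In this section $\bar Y$ and $\bar y$ denote the $N$-tuples of independent copies. Put $\bar F^i_t=f^i(t,\bar Y^i_t,\mathcal L(\bar Y^1_t),\bar Z^i_t)$ and $\bar z^{ij}=1_{i=j}\bar Z^i$. By (1), $(\bar y,\bar z)$ is the pair built from $\bar F$ in Section 2. We write $\delta F=F-\bar F$, $\delta S=S-\bar S$, and so on.

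**Step 1: sampling errors.** For a deterministic continuous function $\gamma$, put
$$e^\gamma_t=H(\bar y_t+\gamma_t)-Eh(\bar y^1_t+\gamma_t).$$
Let $\epsilon_i$ be independent random signs. The contraction principle [LT, Theorem 4.12] implies that
$$\Big\|\sup_{x\in A}\Big|\sum_i\epsilon_i\varphi(x^i)\Big|\Big\|_q\le2\Big\|\sup_{x\in A}\Big|\sum_i\epsilon_ix^i\Big|\Big\|_q$$
for bounded $A\subset\mathbb R^N$ and $1$-Lipschitz $\varphi$ with $\varphi(0)=0$. Symmetrize and apply it to $\varphi=(h-h(0))/M$. This gives
$$\|(e^\gamma)_0^*\|_q\le\frac{4M}N\Big\|\sup_t\Big|\sum_i\epsilon_i(\bar y^i_t+\gamma_t)\Big|\Big\|_q\le C(1+\|\gamma\|_\infty)N^{-1/2}.\tag{12}$$
For the last inequality, note that for fixed signs
$$\sum_i\epsilon_i\bar y^i_t=E_t\Big[\sum_i\epsilon_i\xi^i+\int_t^T\sum_i\epsilon_i\bar F^i_sds\Big].$$
Then apply Doob's inequality and the Khintchine inequalities in $\mathbb R$ and in $L^2(0,T)$.

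If $f$ depends on $\mu$, put $w_t=W_1(\mu_{\bar Y_t},\mathcal L(\bar Y^1_t))$. Otherwise put $w=0$. With $P_t$ the distribution function of $\bar Y^1_t$, the moment assumption gives, in the first case,
$$Ew_t\le N^{-1/2}\int_{\mathbb R}\sqrt{P_t(1-P_t)}\,dx\le CN^{-1/2}.$$
Reveal the samples one at a time. The $i$-th martingale difference of $w_t$ is at most $(|\bar Y^i_t|+E|\bar Y^i_t|)/N$ in absolute value. Burkholder's inequality gives $\|w_t\|_q\le CN^{-1/2}$, and so $\|w\|_{q,0}\le CN^{-1/2}$.

**Step 2: the bound on $\mathcal E_1$.** By the definitions of $\psi$ and $\bar\psi$,
$$m|\psi(\bar y_t)-\bar\psi_t|\le|H(\bar y_t+\bar\psi_t)|=|e^{\bar\psi}_t| .$$
The processes $S$ and $\bar S$ are the Snell envelopes of $\psi(y)^+$ and $\bar\psi^+$. Doob's inequality, (12) and the bound on $\delta y$ in (3) give
$$\|(\delta S)_t^*\|_q\le C\|J_t(\delta F)\|_q+CN^{-1/2}.$$
As in (4),
$$|\delta F|_N\le\lambda\big(2|\delta y|_N+2|\delta S|+w+|\delta z|_N+N^{-1/2}|\zeta|\big).$$
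The crude bound (11) suffices for the last term. We obtain
$$\|\delta F\|_{q,t}\le CN^{-1/2}+C\,\mathcal I(\|\delta F\|_{q,\cdot})(t).$$
By (6),
$$\|\delta F\|_{q,0}+\|(\delta y)_0^*\|_q+\|\delta z\|_{q,0}+\|(\delta S)_0^*\|_q\le CN^{-1/2}.\tag{13}$$
For each $i$ we have $E\sup_t|\delta y^i_t|^2\le CE\int_0^T|\delta F^i_t|^2dt$. Also $Y^i-\bar Y^i=\delta y^i+\delta S$ and $Z^{ii}-\bar Z^i=\delta z^{ii}+\zeta^i$. Averaging over $i$ and using (11) and (13) gives $\mathcal E_1\le C/N$.

**Step 3: the general bound on $\mathcal E_2$.** We have $Z^i-\bar z^i=\delta z^i+\zeta$ and $K_t-\bar K_t=\delta S_0-\delta S_t+\int_0^t\zeta\,dW$. Hence
$$\mathcal E_2\le CN^{-1}+C\|\zeta\|_{2,0}^2 .\tag{14}$$
Itô's formula for $(\delta S)^2$ gives
$$\|\zeta\|_{2,0}^2\le E|\delta S_T|^2+2E\big[(\delta S)_0^*(K_T+\bar K_T)\big]\le CN^{-1/2}.$$
This proves (a).

**Step 4: the sharp bound on $\mathcal E_2$.** Apply Proposition 8 with $F'=\bar F$, $(S',\zeta',K')=(\bar S,0,\bar K)$ and $e=e^{\bar S}$. Its constraint and flatness conditions hold because $H(\bar Y_t)-e_t=Eh(\bar Y^1_t)$. We may take
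$$\Theta=C\Big(\Xi+\int_0^T\big(|\bar F_s|_N^2+|\bar z_s|_N^2\big)ds\Big),$$
which satisfies $\|\Theta\|_2\le C$. By (12) and (13) with $q=4$,
$$\|\Theta^{1/2}u_0^*\|_2\le\|\Theta\|_2^{1/2}\|u_0^*\|_4\le CN^{-1/2}.$$

It remains to bound $V_0(e)$. The Itô–Tanaka and occupation-time formulas give
$$dh(\bar Y^i)=h'(\bar Y^i)\bar Z^idB^i+\Big(\tfrac12h''(\bar Y^i)|\bar Z^i|^2-h'(\bar Y^i)\bar F^i\Big)dt-h'(\bar Y^i)\,d\bar K .$$
The process $e$ is the centred average of these independent processes, and $\bar K$ is deterministic. By (8) and Minkowski's inequality,
$$\sqrt N\,V_0(e)\le M\|\bar Z^1\|_{2,0}+\int_0^T\Big(\big\|h''(\bar Y^1_t)|\bar Z^1_t|^2\big\|_2+M\|\bar F^1_t\|_2\Big)dt+M\bar K_T<\infty .$$
Proposition 8 now gives $\|\zeta\|_{2,0}\le CN^{-1/2}$, and (14) proves (b). ∎

## 6. Proof of Theorem 2

We build two solutions that stay on opposite sides of a singular point of $h''$. They oscillate fast enough for a Lipschitz driver to tell them apart through $Z$.

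**The loss function.** Take $d=1$. Choose $\alpha\in(1-1/p,\,1/2)$ and put $k=1/(1-2\alpha)$, so that $2k\alpha=k-1$. Let
$$h(x)=x+\int_0^{(x-1)^+}\min(v,1)^\alpha\,dv .$$
Then $1\le h'\le2$ and $h''=\alpha(x-1)^{\alpha-1}1_{(1,2)}\in L^p$. Also $h(x)\ge x$, with equality for $x\le1$.

Fix $N\ge2$. Let $\varphi$ be the inverse of $x\mapsto x+h(x)/(N-1)$, and put $u_0=N/(N-1)$. Then $\varphi(u_0)=1$, $\frac13\le\varphi'\le1$, and $\varphi$ is linear on $(-\infty,u_0]$. For $0<v<1$,
$$\varphi'(u_0)-\varphi'(u_0+v)\ge cv^\alpha,\qquad|\varphi''(u_0+v)|\le Cv^{\alpha-1}.\tag{15}$$

**Two oscillating processes.** Let $T=1+\tau_0$ with $\tau_0$ small. The constants below do not depend on $\tau_0$. For $t\in[1,T)$ write $\tau=T-t$ and set
$$\theta_t=\int_1^t(T-s)^{-k}dB_s,\qquad X=\tau^{2k}\sin\theta,\qquad D=\tau^{2k}+2k\tau^{4k-1}\cos^2\theta .$$
Itô's formula gives
$$dX=-\big(2k\tau^{2k-1}+\tfrac12\big)\sin\theta\,dt+\tau^k\cos\theta\,dB,$$
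$$dD=-\big(4k\tau^{2k-1}+2k(4k-1)\tau^{4k-2}\big)\cos^2\theta\,dt-4k\tau^{3k-1}\sin\theta\cos\theta\,dB .$$
The second term of $D$ is chosen so that the drift of $D$ vanishes wherever $\cos\theta$ does.

Put $U^\pm=u_0+X\pm2D$, with $U^\pm_T=u_0$. For small $\tau_0$,
$$\tau^{2k}\le\pm(U^\pm-u_0)\le4\tau^{2k}<1 .\tag{16}$$
Write $dU^\pm=\beta^\pm dt+\sigma^\pm dB$. The drifts $\beta^\pm$ are bounded, and
$$0\le\beta^--\beta^+\le C\tau^{2k-1}\cos^2\theta,\qquad\sigma^\pm=\tau^k\cos\theta\,\big(1\mp8k\tau^{2k-1}\sin\theta\big).$$

Let $Z^\pm=\varphi'(U^\pm)\sigma^\pm$. By (15) and (16), $\varphi'(U^-)-\varphi'(U^+)\ge c\tau^{k-1}$. For small $\tau_0$ it follows that
$$|Z^+-Z^-|\ge\tau^k|\cos\theta|\,\big(c\tau^{k-1}-C\tau^{2k-1}\big)\ge\tfrac c2\,\tau^{2k-1}|\cos\theta| .$$
Thus $\beta^--\beta^+\le\lambda|Z^+-Z^-|$ for a constant $\lambda$. Define
$$g(t,z)=-\beta^-_t+\min\big(\lambda|z-Z^-_t|,\ \beta^-_t-\beta^+_t\big).$$
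This function is bounded and $\lambda$-Lipschitz in $z$, and $g(t,Z^\pm_t)=-\beta^\pm_t$.

By (16), $U^\pm$ stays before time $T$ in an open interval on which $\varphi$ is $C^2$. The drift of $\varphi(U^\pm)-U^\pm$ is therefore
$$\gamma^\pm=(\varphi'(U^\pm)-1)\beta^\pm+\tfrac12\varphi''(U^\pm)(\sigma^\pm)^2 .$$
By (15) and (16), the last term is $O(\tau^{2k\alpha})$. Hence $|\gamma^\pm|\le c_0$ for a constant $c_0$.

**The data.** Call a particle *active* if its Brownian motion is positive at time $1$. Set
$$\xi=1_{\{B_1>0\}}-\frac{1_{\{B_1\le0\}}}{N-1},\qquad f(t,z)=1_{\{1<t<T\}}\big(-c_0+1_{\{B_1>0\}}\,g(t,z)\big).$$
These data are bounded and $Eh(\xi)=\frac12(1-\frac1{N-1})\ge0$, so (A) holds. Decrease $\tau_0$ so that $N\|f\|_\infty\tau_0<1$. We solve (P) on $[1,T]$ separately on three $\mathcal F_1$-measurable events.

*No particle is active.* Then $\eta=1/(N-1)$. Take $Y=0$, $Z=0$ and $dK=c_0\,dt$.

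*At least two particles are active.* Then $\sum_i\xi^i>1$ and $\eta=0$. Solve the $N$ scalar BSDEs without reflection. They satisfy $|Y^i_t-\xi^i|\le\|f\|_\infty\tau_0$, so $NH(Y_t)\ge\sum_iY^i_t>0$. Take $dK=0$.

*Exactly one particle $i$ is active.* Then $\eta=0$. Build $U^\pm$ from $B^i$ and, for either sign, put
$$Y^i=\varphi(U^\pm),\qquad Y^j=\varphi(U^\pm)-U^\pm\quad(j\ne i),\qquad dK=(c_0-\gamma^\pm)\,dt\ge0 .$$
The terminal values are $1$ and $-1/(N-1)$, as required. By the definition of $\varphi$, $Y^j=-h(Y^i)/(N-1)<0$. Hence $H(Y)=0$ throughout, and the constraint and flatness conditions hold.

For $j\ne i$, the drift of $Y^j$ is $\gamma^\pm dt=c_0\,dt-dK$, as (P) requires. For the active particle, $Z^{ii}=Z^\pm$, and the drift of $Y^i$ is
$$(\gamma^\pm+\beta^\pm)\,dt=\big(c_0-g(t,Z^{ii})\big)\,dt-dK .$$
So both signs solve (P) on this event.

We now have two solutions on $[1,T]$. They differ with positive probability, by (16). On $[0,1]$ the driver vanishes and $\psi(Y_1)\le0$. Extend each solution by $Y_t=E_tY_1+S_t$, where $(S,\zeta,K)=\mathcal R(\psi(E_\cdot Y_1),0)$ on $[0,1]$. This gives two different solutions on $[0,T]$. ∎
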